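\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newenvironment{items}{\begin{enumerate}\renewcommand{\labelenumi}{\rm(\roman{enumi})}}{\end{enumerate}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\V}{\mathcal{V}}
\title{The exact value of the amenability constant\\ of the Fourier algebra}
\author{Claude}
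\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute the amenability constant of the Fourier algebra $A(G)$ for every locally compact group $G$. When finite, it is the index of the FC-centre of $G$ times the constant of a finite group isoclinic to the FC-centre. It always equals the Fourier--Stieltjes norm of the anti-diagonal, as conjectured by Choi and Ghandehari. It also equals the amenability constant of the closure of $A(G)$ in the cb-multiplier norm, so that this algebra is amenable only if $G$ has an abelian subgroup of finite index. The finite values of the constant form a closed, well-ordered set of rational numbers.
\end{abstract}

\section*{Introduction}

The amenability constant $\AM_\A$ of a Banach algebra $\A$ is the least possible bound of an approximate diagonal for $\A$. For the Fourier algebra $A(G)$ of a locally compact group $G$ (\cite{Eym}), it was first studied by B.\ E.\ Johnson, who proved that
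\begin{equation} \label{johnson}
  \AM_{A(F)} = \frac{1}{|F|} \sum_{\pi \in \hat{F}} \deg(\pi)^3
\end{equation}
for every finite group $F$ (\cite[Theorem 4.1]{Joh}). By a theorem of B.\ E.\ Forrest and V.\ Runde (\cite[Theorem 2.3]{FR1}), $\AM_{A(G)}$ is finite precisely when $G$ is \emph{almost abelian}, that is, when some abelian subgroup has finite index in $G$.

Let $G_d$ be $G$ with the discrete topology, let $\chi_\Gamma$ be the indicator function of the anti-diagonal $\{(x,x^{-1}) : x \in G\}$, and let $\deg(G)$ be the supremum of the degrees of the irreducible unitary representations of $G$. Runde showed that
\begin{equation} \label{runde}
  \| \chi_\Gamma \|_{B(G_d \times G_d)} \leq \AM_{A(G)} \leq \deg(G)
\end{equation}
(\cite[Lemma 3.1 and Theorem 2.7]{Run1}), and deduced that $\AM_{A(G)} = 1$ only for abelian $G$. Y.\ Choi (\cite{Cho1}) expressed the left hand side of (\ref{runde}), for countable almost abelian groups, as an integral against Plancherel measure. He showed that it is at least $\frac{3}{2}$ for non-abelian groups, and asked whether it always equals $\AM_{A(G)}$. Choi and M.\ Ghandehari (\cite{CG}) stated this equality as a conjecture. For discrete almost abelian $G$ with commutator subgroup $G'$, they lowered the upper bound in (\ref{runde}) to $1 + (\deg(G)-1)(1 - |G'|^{-1})$. This confirmed the conjecture in some new cases, among them countable groups whose irreducible representations have only two degrees. It remained unknown whether $\AM_{A(G)}$ is multiplicative on direct products, or independent of the topology of $G$.

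A related problem concerns $A_\cb(G)$, the closure of $A(G)$ in its completely bounded multipliers. Forrest and Runde characterized the groups with $\AM_{A_\cb(G)} = 1$ in \cite{FR2}. The amenability of $A_\cb(G)$ has been shown to force $G$ to be almost abelian if $G_d$ is maximally almost periodic (\cite{Run2}) or if $G$ is almost connected (\cite{For}). To our knowledge, the general case has been open.

This paper settles both problems. Write $G_\fc$ for the \emph{FC-centre} of $G$, the normal subgroup of all elements with finitely many conjugates. We prove the following (Theorems \ref{main}, \ref{cbthm}, and \ref{values}):
\begin{itemize}
\item if $G$ is almost abelian, then
\[
  \AM_{A(G)} = [G : G_\fc] \, \frac{1}{|F|} \sum_{\pi \in \hat{F}} \deg(\pi)^3,
\]
where $F$ is an explicit finite subquotient of $G_\fc$, isoclinic to $G_\fc$;
\item $\AM_{A(G)} = \AM_{A_\cb(G)} = \| \chi_\Gamma \|_{B(G_d \times G_d)}$ for every locally compact group $G$;
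\item the finite values of $\AM_{A(G)}$ form a closed set of rational numbers, which is well-ordered of type $\omega^\omega$.
\end{itemize}
Along the way, we find that $\AM_{A(G)} \geq \deg(G)^{1/2}$, and that an almost abelian group attains the upper bound in (\ref{runde}) if and only if $G_\fc$ is abelian.

\section{Preliminaries}

We write $\otimes^\gamma$ for the projective tensor product of Banach spaces. An \emph{approximate diagonal} for a Banach algebra $\A$ is a bounded net $(d_\alpha)$ in $\A \otimes^\gamma \A$ with $a \cdot d_\alpha - d_\alpha \cdot a \to 0$ and $a \Delta d_\alpha \to a$ for all $a \in \A$, where $\Delta$ is the multiplication map. We put $\AM_\A = \infty$ if there is no such net. Likewise, a function that does not belong to a given function space has norm $\infty$ there. All representations are unitary.

\begin{lemma} \label{structure}
Let $G$ be an almost abelian, locally compact group, and let $Z$ be the centre of $G_\fc$. Then $Z$ is an open normal subgroup of finite index in $G$. For $x \in G \setminus G_\fc$, the set $\{ x^{-1} z x z^{-1} : z \in Z \}$ is an infinite subgroup of $Z$.
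\end{lemma}
\begin{proof}
An abelian subgroup $N$ of finite index lies in $G_\fc$, so $G_\fc$ is generated by $N$ and finitely many further elements. The intersection of $N$ with the centralizers of these elements has finite index in $G$ and lies in $Z$. Thus $Z$ has finite index, and it is clearly normal. An element that centralizes $G_\fc$ has finitely many conjugates, so $Z$ is the centralizer of $G_\fc$ in $G$. Hence $Z$ is closed, and therefore open.

Finally, $z \mapsto x^{-1} z x z^{-1}$ is an endomorphism of $Z$ whose kernel centralizes $x$. If its range is finite, then $x \in G_\fc$.
\end{proof}

For the rest of this section, let $H$ be a discrete group whose centre $Z$ has finite index $q$. By Schur's theorem, $H'$ is finite, and so is $K := Z \cap H'$.

\begin{definition}
Choose a finitely generated subgroup $H_0$ of $H$ with $H = H_0 Z$. Then $Z_0 := H_0 \cap Z$ is a finitely generated abelian group, so it has a torsion-free subgroup $L$ of finite index. We call $F := H_0/L$ a \emph{finite model} of $H$.
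\end{definition}

Note that $|F| = q \, |Z_0/L|$, that $H_0' = H'$, and that $L \cap H' = \{e\}$.

Let $X$ be the compact group of all characters of $Z$, with its Haar probability measure. For $\zeta \in X$, let $\hat{H}_\zeta$ consist of those $\sigma \in \hat{H}$ whose restriction to $Z$ is a multiple of $\zeta$. Such a $\sigma$ is finite-dimensional, because $\sigma(H)$ spans a space of dimension at most $q$. Frobenius reciprocity gives
\begin{equation} \label{frob}
  \Ind_Z^H \zeta \cong \bigoplus_{\sigma \in \hat{H}_\zeta} \deg(\sigma) \, \sigma.
\end{equation}
We set
\[
  j(\zeta) := \frac{1}{q} \sum_{\sigma \in \hat{H}_\zeta} \deg(\sigma)^3
  \qquad\text{and}\qquad
  J(H) := \int_X j(\zeta) \, d\zeta .
\]

\begin{lemma} \label{model}
\begin{items}
\item The degrees of the members of $\hat{H}_\zeta$, counted with multiplicity, depend only on $\zeta|_K$. Consequently, there are scalars $c_k$ with $c_e = J(H)$ such that $j(\zeta) = \sum_{k \in K} c_k \zeta(k)$ for all $\zeta \in X$.
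\item If $F$ is a finite model of $H$, then $J(H) = \AM_{A(F)}$, and $\deg(F)$ is the largest degree that occurs in any $\hat{H}_\zeta$.
\end{items}
\end{lemma}
\begin{proof}
(i) If $\zeta_1|_K = \zeta_2|_K$, then $\zeta_2 \bar{\zeta}_1$ is a character of the subgroup $Z/K$ of $H/H'$. It therefore extends to a character $\theta$ of $H$, and $\sigma \mapsto \theta \otimes \sigma$ is a bijection from $\hat{H}_{\zeta_1}$ onto $\hat{H}_{\zeta_2}$. So $j$ factors through $\hat{K}$. Expand it in a Fourier series there, and integrate over $X$ to identify $c_e$.

(ii) Extend each character $\psi$ of $Z_0/L$ to some $\zeta_\psi \in X$. Restriction to $H_0$ is a bijection from $\hat{H}_{\zeta_\psi}$ onto the set of those $\pi \in \hat{F}$ that act on $Z_0/L$ by $\psi$. Its inverse is given by $\sigma(hz) := \zeta_\psi(z) \pi(hL)$ for $h \in H_0$ and $z \in Z$. Since $K$ embeds into $Z_0/L$, formula (\ref{johnson}) yields
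\[
  \AM_{A(F)} = \frac{1}{|Z_0/L|} \sum_\psi j(\zeta_\psi)
  = \sum_{k \in K} \frac{c_k}{|Z_0/L|} \sum_\psi \psi(kL) = c_e .
\]
Every character of $K$ is the restriction of some $\zeta_\psi$, so the claim about $\deg(F)$ follows from (i).
\end{proof}

\begin{remark}
A finite model of $H$ is isoclinic to $H$ in the sense of P.\ Hall (\cite{Hal}), and (\ref{johnson}) is invariant under isoclinism (see \cite{Cho2}, or Lemma \ref{moments} below). Any finite group isoclinic to $H$ may thus be used to compute $J(H)$.
\end{remark}

\section{The sharp estimate from above}

In this section, $G$ is a locally compact group, and $H$ is a normal subgroup of finite index $m$ whose centre $Z$ is open in $G$ and has finite index $q$ in $H$. By Lemma \ref{structure}, every almost abelian group has such a subgroup, namely $G_\fc$. We apply the notation of Section 1 to $H_d$, and write $\hat{Z} \subset X$ for the group of continuous characters of $Z$, with its usual topology.

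Put $n := mq$, and let $t_1, \ldots, t_n$ represent the cosets of $Z$ in $G$. If $f$ is a function on $Z$, then $f^\circ$ denotes its extension by zero to $G$. For $\zeta \in X$, the representation $\pi_\zeta := \Ind_Z^G \zeta$ has the matrix entries $\pi_\zeta(x)_{rs} = \zeta^\circ(t_r^{-1} x t_s)$. For $\sigma \in \hat{H}_\zeta$, let $\pi^\sigma := \Ind_H^G \sigma$, which has degree $m \deg(\sigma)$. By (\ref{frob}) and induction in stages, $\pi_\zeta \cong \bigoplus_\sigma \deg(\sigma) \pi^\sigma$. The normalized trace $\tau_\zeta$ of $\pi_\zeta$ therefore satisfies
\begin{equation} \label{tau}
  \tau_\zeta(x) = \frac{1}{n} \sum_{r=1}^n \zeta^\circ(t_r^{-1} x t_r)
  = \frac{1}{n} \sum_{\sigma \in \hat{H}_\zeta} \deg(\sigma) \Tr \pi^\sigma(x)
  \qquad (x \in G).
\end{equation}
If $\zeta \in \hat{Z}$, then $\pi_\zeta$ is continuous, and so is each $\pi^\sigma$.

As $G$ is almost abelian, the canonical map from $A(G) \otimes^\gamma A(G)$ to $A(G \times G)$ is a topological isomorphism (\cite{Los}; see also \cite[Corollary 2.6]{Run1}). We thus regard tensors as functions on $G \times G$, and write $\| \cdot \|_\gamma$ for the projective norm.

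\begin{lemma} \label{trace}
Let $\pi$ be a continuous representation of $G$ of finite degree $d$, and let $a,b \in A(G)$. Then the function $(x,y) \mapsto a(x) b(y) \Tr \pi(xy^{-1})$ has projective norm at most $d^2 \| a \| \| b \|$.
\end{lemma}
\begin{proof}
The function equals $\sum_{r,s=1}^d a \pi_{rs} \otimes b \overline{\pi_{rs}}$, where the $\pi_{rs}$ are the matrix entries of $\pi$ in an orthonormal basis. These entries and their conjugates lie in the unit ball of $B(G)$.
\end{proof}

The next lemma uses functions of the form $u(xy^{-1})$ with $u$ positive definite, which are familiar from the theory of operator amenability (compare \cite{Rua}). We estimate them directly in the Banach space projective norm.

\begin{lemma} \label{bump}
For each neighbourhood $U$ of $e$ in $G$, there is a function $w_U$ on $G \times G$ such that:
\begin{items}
\item $w_U(x,x) = 1$ for all $x \in G$;
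\item $w_U(x,y) = 0$ unless $xy^{-1} \in U$;
\item $\| w_U v \|_\gamma \leq m J(H) \| v \|_\gamma$ for all $v \in A(G) \otimes^\gamma A(G)$.
\end{items}
\end{lemma}
\begin{proof}
Choose a neighbourhood $V \subset Z$ of $e$ such that $V \cap K = \{e\}$ and $t_r V t_r^{-1} \subset U$ for all $r$. Let $u$ be a continuous, positive definite function on $Z$, supported in $V$, with $u(e) = 1$. By Bochner's theorem, $u(z) = \int_{\hat{Z}} \zeta(z) \, d\mu(\zeta)$ for a Radon probability measure $\mu$ on $\hat{Z}$. Define
\[
  w_U(x,y) := \int_{\hat{Z}} \tau_\zeta(xy^{-1}) \, d\mu(\zeta)
  = \frac{1}{n} \sum_{r=1}^n u^\circ(t_r^{-1} x y^{-1} t_r).
\]
Then (i) and (ii) hold.

It suffices to prove (iii) for $v = a \otimes b$ with $\| a \| = \| b \| = 1$. For $\zeta \in \hat{Z}$, let $v_\zeta(x,y) := a(x) b(y) \tau_\zeta(xy^{-1})$. By (\ref{tau}) and Lemma \ref{trace},
\[
  \| v_\zeta \|_\gamma \leq \frac{1}{mq} \sum_{\sigma \in \hat{H}_\zeta} \deg(\sigma) \, (m \deg(\sigma))^2 = m \, j(\zeta).
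\]

We claim that $\zeta \mapsto v_\zeta$ is norm continuous. For $c \in A(G)$, the map $\zeta \mapsto \zeta^\circ c$ is continuous from $\hat{Z}$ to $A(G)$. Indeed, multiplication by $\zeta$ on $A(Z) \cong L^1(\hat{Z})$ is a translation, and extension by zero embeds $A(Z)$ isometrically into $A(G)$. Left and right translations are isometries of $A(G)$, so $\zeta \mapsto a (\pi_\zeta)_{rs}$ and $\zeta \mapsto b (\pi_{\bar{\zeta}})_{rs}$ are continuous as well. The claim follows, since $v_\zeta = \frac{1}{n} \sum_{r,s} a (\pi_\zeta)_{rs} \otimes b (\pi_{\bar{\zeta}})_{rs}$.

The Bochner integral $\int v_\zeta \, d\mu(\zeta)$ therefore exists in $A(G) \otimes^\gamma A(G)$, and evaluation at points shows that it equals $w_U v$. Since $u$ vanishes on $K \setminus \{e\}$, Lemma \ref{model}(i) gives
\[
  \| w_U v \|_\gamma \leq m \int_{\hat{Z}} j \, d\mu = m \sum_{k \in K} c_k u(k) = m J(H). \qedhere
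\]
\end{proof}

\begin{theorem} \label{above}
With $G$ and $H$ as above, $\AM_{A(G)} \leq [G:H] \, J(H)$.
\end{theorem}
\begin{proof}
We first show that $\| w_U v \|_\gamma \to 0$ as $U$ shrinks to $e$, whenever $v \in A(G \times G)$ vanishes on the diagonal. Closed subgroups are sets of synthesis for the Fourier algebra (\cite[Theorem 3]{TT}), so $v$ is a norm limit of functions whose supports are compact and disjoint from the diagonal. By Lemma \ref{bump}(iii), we may suppose that $v$ itself has such a support. Then $\{ xy^{-1} : (x,y) \in \operatorname{supp} v \}$ is compact and does not contain $e$. Hence $w_U v = 0$ for small $U$.

Now let $S \subset A(G)$ be finite, and let $\epsilon > 0$. As $G$ is amenable, Leptin's theorem (\cite{Lep}) provides $b \in A(G)$ with $\| b \| \leq 1$ and $\| ab - a \| < \epsilon$ for $a \in S$. Put $d := w_U (b \otimes b)$. Then $\| d \|_\gamma \leq m J(H)$ and $\Delta d = b^2$, so that $\| a \Delta d - a \| < 2\epsilon$ for $a \in S$. Moreover,
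\[
  a \cdot d - d \cdot a = w_U (ab \otimes b - b \otimes ab),
\]
and the function in parentheses vanishes on the diagonal. For small $U$, we thus have $\| a \cdot d - d \cdot a \|_\gamma < \epsilon$ for all $a \in S$. Indexed by $(S,\epsilon)$, these elements $d$ form an approximate diagonal.
\end{proof}

\section{The formula for $\AM_{A(G)}$}

We now show that Theorem \ref{above} is exact for $H = G_\fc$. In Lemma \ref{generic} and Proposition \ref{below}, $G$ is almost abelian, $H = G_\fc$, and the notation of Section 2 remains in force. The finite group $G/H$ acts on $X$ by conjugation, and both $j(\zeta)$ and $\tau_\zeta$ are constant along its orbits. Let $X_0$ be the set of points with trivial stabilizer.

That the FC-centre governs the regular representation of a discrete group is a classical theme (see \cite{Kan}). We only need the following.

\begin{lemma} \label{generic}
The set $X_0$ is open, invariant, and of full measure in $X$. For $\zeta \in X_0$, the representations $\pi^\sigma$ with $\sigma \in \hat{H}_\zeta$ are irreducible and pairwise inequivalent.
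\end{lemma}
\begin{proof}
By Lemma \ref{structure}, the fixed points of $x \in G \setminus H$ form the annihilator of an infinite subgroup of $Z$. This is a closed subgroup of infinite index in $X$, hence a null set. The complement of $X_0$ is a finite union of such sets, and it is clearly invariant.

The restriction of $\pi^\sigma$ to $H$ is the direct sum of the $m$ conjugates of $\sigma$. For $\zeta \in X_0$, exactly one of these summands, namely $\sigma$, lies in $\hat{H}_\zeta$. By Frobenius reciprocity, $\Hom_G(\pi^\rho,\pi^\sigma) \cong \Hom_H(\rho,\sigma)$ for all $\rho, \sigma \in \hat{H}_\zeta$.
\end{proof}

For countable groups, the next result could also be deduced from Choi's Plancherel formula (\cite[Theorem 1.5]{Cho1}). Our proof avoids direct integrals, but it rests on the same observation: $\Tr(AB) = \Tr((A \otimes B)\Sigma)$, where $\Sigma$ is the flip on a tensor square.

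\begin{proposition} \label{below}
We have $\| \chi_\Gamma \|_{B(G_d \times G_d)} \geq m J(H)$.
\end{proposition}
\begin{proof}
We may suppose that $G$ is discrete. Let $\mathfrak{B} := C^\ast(G \times G)$. For $\zeta \in X$, the function
\[
  \phi_\zeta(x,y) := \tau_\zeta(xy) = \frac{1}{n} \Tr\big( (\pi_\zeta(x) \otimes \pi_\zeta(y)) \Sigma \big)
\]
defines a functional on $\mathfrak{B}$ of norm at most $n$. We record three facts.

(a) \emph{For $T \in \mathfrak{B}$, the function $\zeta \mapsto \phi_\zeta(T)$ is continuous and invariant, with integral $\langle \chi_\Gamma, T \rangle$.} For $T \in G \times G$, this follows from (\ref{tau}). The uniform bound on $\| \phi_\zeta \|$ extends it to $\mathfrak{B}$.

(b) \emph{Regard $C(X) \cong C^\ast(Z \times \{e\})$ as a subalgebra of $\mathfrak{B}$. Then each invariant $f \in C(X)$ is central in $\mathfrak{B}$, and $\phi_\zeta(fT) = f(\zeta) \phi_\zeta(T)$.} Centrality is clear. The identity holds because $\pi_\zeta|_Z$ is a direct sum of conjugates of $\zeta$, so that $\pi_\zeta(f)$ is the scalar $f(\zeta)$.

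(c) \emph{For $\zeta \in X_0$, there is $T_\zeta \in \mathfrak{B}$ with $\| T_\zeta \| \leq 1$ and $\phi_\zeta(T_\zeta) = m \, j(\zeta)$.} By Lemma \ref{generic}, the finite-dimensional representations $\pi^\sigma \times \pi^\sigma$ of $G \times G$, for $\sigma \in \hat{H}_\zeta$, are irreducible and pairwise inequivalent. Their direct sum thus maps $\mathfrak{B}$ onto the direct sum of the corresponding matrix algebras. So there is a contraction $T_\zeta$ that each $\pi^\sigma \times \pi^\sigma$ sends to the flip $\Sigma_\sigma$. By (\ref{tau}),
\[
  \phi_\zeta(T_\zeta) = \frac{1}{n} \sum_\sigma \deg(\sigma) \Tr(\Sigma_\sigma^2)
  = \frac{1}{mq} \sum_\sigma \deg(\sigma) \, (m \deg(\sigma))^2 = m \, j(\zeta).
\]

Let $0 < \epsilon < 1$, and let $Y \subset X_0$ be compact and invariant. By (a) and (c), there are contractions $T_1, \ldots, T_p \in \mathfrak{B}$ such that the invariant open sets
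\[
  O_i := \{ \zeta \in X : \re \phi_\zeta(T_i) > (1-\epsilon) m \, j(\zeta) \}
\]
cover $Y$. Choose continuous functions $f_i \geq 0$, supported in $O_i$, whose sum is at most $1$ on $X$ and equal to $1$ on $Y$. After averaging over $G/H$, we may take them to be invariant. By (b), the element $T := \sum_i f_i T_i = \sum_i f_i^{1/2} T_i f_i^{1/2}$ is a contraction, and
\[
  \re \langle \chi_\Gamma, T \rangle = \int_X \sum_{i=1}^p f_i(\zeta) \re \phi_\zeta(T_i) \, d\zeta
  \geq (1-\epsilon) m \int_Y j(\zeta) \, d\zeta .
\]
By Lemma \ref{generic}, the measure of $Y$ can be taken arbitrarily close to one. Since $\epsilon$ was arbitrary, the claim follows.
\end{proof}

\begin{theorem} \label{main}
For every locally compact group $G$,
\[
  \AM_{A(G)} = \| \chi_\Gamma \|_{B(G_d \times G_d)}.
\]
If $G$ is almost abelian and $F$ is a finite model of $G_\fc$, then
\begin{equation} \label{formula}
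  \AM_{A(G)} = [G : G_\fc] \, \AM_{A(F)} = \frac{[G : G_\fc]}{|F|} \sum_{\pi \in \hat{F}} \deg(\pi)^3 .
\end{equation}
\end{theorem}
\begin{proof}
If $G$ is not almost abelian, then $\chi_\Gamma \notin B(G_d \times G_d)$ by \cite[Proposition 3.2]{Run1}, and $\AM_{A(G)} = \infty$ by (\ref{runde}). Otherwise, Proposition \ref{below}, (\ref{runde}), and Theorem \ref{above} give
\[
  [G:G_\fc] J(G_\fc) \leq \| \chi_\Gamma \|_{B(G_d \times G_d)} \leq \AM_{A(G)} \leq [G:G_\fc] J(G_\fc),
\]
and Lemma \ref{model}(ii) completes the proof.
\end{proof}

Choi's results on the norm of $\chi_\Gamma$ (\cite[Proposition 2.9 and Theorem 1.7]{Cho1}) now apply to the amenability constant. This answers further questions from \cite{Cho1} and \cite{CG}:

\begin{corollary} \label{functorial}
Let $G$, $G_1$, and $G_2$ be locally compact groups. Then:
\begin{items}
\item $\AM_{A(G)} = \AM_{A(G_d)}$;
\item $\AM_{A(G_1)} \leq \AM_{A(G_2)}$ if $G_1$ embeds into $G_2$ as an abstract group;
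\item $\AM_{A(G_1 \times G_2)} = \AM_{A(G_1)} \AM_{A(G_2)}$;
\item $\AM_{A(G)} = \frac{3}{2}$ if and only if the centre of $G$ has index four.
\end{items}
\end{corollary}

We can also measure how far the upper bound in (\ref{runde}) is from the true value.

\begin{corollary} \label{degree}
Let $G$ be an almost abelian, locally compact group, and let $F$ be a finite model of $G_\fc$. Then $\deg(G) = [G:G_\fc] \deg(F)$, and
\[
  \deg(G)^{1/2} \leq \AM_{A(G)} \leq \deg(G).
\]
The second inequality is an equality if and only if $G_\fc$ is abelian.
\end{corollary}
\begin{proof}
Each $\pi \in \hat{G}$ is finite-dimensional (\cite{Moo}). By Frobenius reciprocity, it is contained in some $\pi_\zeta$, and hence in some $\pi^\sigma$. So $\deg(G) \leq m \deg(F)$ by Lemma \ref{model}(ii). Conversely, by Lemma \ref{model}, those $\zeta$ for which $\hat{H}_\zeta$ has a member $\sigma$ of degree $\deg(F)$ form a non-empty open subset of $X$. As $X_0$ is open and dense and $\hat{Z}$ is dense, this subset meets $X_0 \cap \hat{Z}$. The corresponding $\pi^\sigma$ is continuous and irreducible, of degree $m \deg(F)$.

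By (\ref{johnson}), $\AM_{A(F)}$ is the mean of $\deg(\pi)$ with respect to the weights $\deg(\pi)^2/|F|$. The trivial representation has positive weight, so $\AM_{A(F)} = \deg(F)$ if and only if $F$ is abelian. Since $F' \cong (G_\fc)'$, this means that $G_\fc$ is abelian.

It remains to show that $\AM_{A(F)} \geq \deg(F)^{1/2}$. Fix $\pi \in \hat{F}$ of maximal degree. For $\sigma,\rho \in \hat{F}$, let $N_{\sigma\rho}$ be the multiplicity of $\rho$ in $\pi \otimes \sigma$. This is also the multiplicity of $\sigma$ in $\bar{\pi} \otimes \rho$, and that of $\pi$ in $\rho \otimes \bar{\sigma}$. Hence
\[
  P(\sigma,\rho) := \frac{\deg(\sigma) \deg(\rho) N_{\sigma\rho}}{|F| \deg(\pi)}
\]
is a probability distribution with marginals $\deg(\sigma)^2/|F|$ and $\deg(\rho)^2/|F|$, and $\deg(\sigma) \deg(\rho) \geq \deg(\pi)$ on its support. It follows that
\[
  \AM_{A(F)} = \sum_{\sigma,\rho} P(\sigma,\rho) \, \frac{\deg(\sigma) + \deg(\rho)}{2} \geq \deg(\pi)^{1/2}. \qedhere
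\]
\end{proof}

\begin{remark}
The direct powers of the dihedral group of order eight show that the exponent $\frac{1}{2}$ cannot be raised above $\log_2 \frac{3}{2} \approx 0.585$. We have not determined the best exponent. By Corollary \ref{degree} and (\ref{formula}), this is a question about finite groups only.
\end{remark}

\begin{example}
Let $G := \{ (x,s) \in \mathrm{O}(2) \times \mathrm{S}_5 : \det x = \operatorname{sgn} s \}$. Then $G_\fc = \mathrm{SO}(2) \times \mathrm{A}_5$ has index two, and $\mathrm{A}_5$ is a finite model of it. The character degrees of $\mathrm{A}_5$ are $1,3,3,4,5$. Thus $\AM_{A(G)} = \frac{122}{15}$, whereas $\deg(G) = 10$.
\end{example}

\section{The amenability constant of $A_\cb(G)$}

For a finite matrix $M$, let $\| M \|_S := \sup \{ \| M \circ U \| : \| U \| \leq 1 \}$ be its Schur multiplier norm, where $\circ$ is the entrywise product. Repeating rows or columns does not change this norm. If $f$ is a function on a discrete group $D$, then its cb-multiplier norm $\| f \|_\cb$ is the supremum of $\| M \|_S$ over the finite submatrices $M$ of $(f(gh))_{g,h \in D}$ (\cite{BF}). For amenable $D$, we have $\| f \|_\cb = \| f \|_{B(D)}$ (\cite{dCH}).

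For any locally compact group $G$, and with $D = G_d \times G_d$, we have
\begin{equation} \label{cbchain}
  \| \chi_\Gamma \|_\cb \leq \AM_{A_\cb(G)} \leq \AM_{A(G)}.
\end{equation}
The first inequality is \cite[Proposition 3.3]{FR2}. The second holds because $A(G) \to A_\cb(G)$ is a contractive homomorphism with dense range. In view of Theorem \ref{main}, our task is to show that $\| \chi_\Gamma \|_\cb < \infty$ forces $G_d$ to be amenable.

The first lemma was suggested by the work of Balla, Hambardzumyan, and Tomon on Boolean matrices without four-cycles (\cite{BHT}). We need a version that allows a small proportion of such cycles.

\begin{lemma} \label{matrix}
Let $M$ be a finite $0$-$1$ matrix with row set $R$, with exactly $k$ ones in each row, and without zero columns. Let $N := M^\ast M$. Then
\[
  \| M \|_S \geq \sqrt{k} \left( 1 - \frac{1}{2k|R|} \sum_{c \neq c'} \frac{N_{cc'}^2}{N_{cc}} \right),
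\]
where $c$ and $c'$ range over the columns.
\end{lemma}
\begin{proof}
Define $T_{rc} := M_{rc} N_{cc}^{-1/2}$. Then $T^\ast T = 1 + E$, where $E_{cc} = 0$ and $E_{cc'} = N_{cc'} (N_{cc} N_{c'c'})^{-1/2}$ for $c \neq c'$. Let $T = U|T|$ be the (real) polar decomposition, so that $\| U \| \leq 1$ and $U^\ast T = |T|$. Define unit vectors by $\xi_c := (N_{cc}/(k|R|))^{1/2}$ and $\eta_r := |R|^{-1/2}$. Since $\eta_r M_{rc} = \sqrt{k} \, \xi_c T_{rc}$, we obtain
\[
  \| M \|_S \geq \langle (M \circ U) \xi, \eta \rangle
  = \sqrt{k} \sum_c \xi_c^2 \sum_r U_{rc} T_{rc} = \sqrt{k} \sum_c \xi_c^2 \, |T|_{cc}.
\]
For $t \geq -1$, we have $\sqrt{1+t} \geq 1 + \frac{t}{2} - \frac{t^2}{2}$. By functional calculus, $|T|_{cc} \geq 1 - \frac{1}{2} \sum_{c' \neq c} E_{cc'}^2$. Substituting this and using the symmetry of $N$ proves the claim.
\end{proof}

\begin{lemma} \label{words}
Let $G$ be a group, let $s_1, \ldots, s_k$ lie in distinct cosets of $G_\fc$, and let $l \geq 2$. Then there are $g_1, \ldots, g_{l-1} \in G$ such that the map
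\[
  W \colon \{1, \ldots, k\}^l \to G, \qquad \alpha \mapsto s_{\alpha_1} g_1 s_{\alpha_2} g_2 \cdots g_{l-1} s_{\alpha_l}
\]
satisfies $W(\alpha) \neq W(\beta)$ whenever $\beta$ arises from $\alpha$ by interchanging two unequal entries.
\end{lemma}
\begin{proof}
Suppose that the entries $\alpha_p = i$ and $\alpha_{p'} = i'$ are interchanged, where $p < p'$ and $i \neq i'$. Put $g := g_{p'-1}$ and $v := g_p s_{\alpha_{p+1}} \cdots g_{p'-2} s_{\alpha_{p'-1}}$, with $v = e$ if $p' = p+1$. Then $W(\alpha) = W(\beta)$ means that $s_i v g s_{i'} = s_{i'} v g s_i$, that is,
\[
  g^{-1} h g = s_i s_{i'}^{-1}, \qquad\text{where } h := v^{-1} s_{i'}^{-1} s_i v \notin G_\fc .
\]
The element $h$ involves only $g_1, \ldots, g_{p'-2}$. Once these are fixed, the solutions $g$ form either the empty set or a coset of the centralizer of $h$, which has infinite index. By B.\ H.\ Neumann's lemma (\cite{Neu}), a group is never a finite union of cosets of subgroups of infinite index. We can therefore choose $g_1, g_2, \ldots$ in turn so as to avoid all of these finitely many equations.
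\end{proof}

\begin{proposition} \label{fcindex}
For every group $G$, we have $\| \chi_\Gamma \|_\cb \geq [G : G_\fc]^{1/2}$.
\end{proposition}
\begin{proof}
Let $k \leq [G:G_\fc]$ be a positive integer, let $l \geq 2$, and take $s_1, \ldots, s_k$ and $W$ as in Lemma \ref{words}. Let $R$ be the set of words of length $l$ that have one blank and $l-1$ entries from $\{1, \ldots, k\}$, so that $|R| = l k^{l-1}$. For $r \in R$, let $r[i]$ be the word obtained by filling the blank with $i$. There are $a_r, b_r \in G$ such that $W(r[i]) = a_r s_i b_r$ for all $i$.

Let $C := \{ (i, W(r[i])) : r \in R, \ 1 \leq i \leq k \}$, and define an $R \times C$ matrix by
\[
  M_{r,(i,y)} := \chi_\Gamma\big( (a_r,b_r)(s_i,y^{-1}) \big)
  = \begin{cases} 1, & W(r[i]) = y, \\ 0, & \text{otherwise}. \end{cases}
\]
Then $\| M \|_S \leq \| \chi_\Gamma \|_\cb$, and $M$ satisfies the hypotheses of Lemma \ref{matrix}.

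Let $c = (i,y)$ and $c' = (i',y')$ be distinct columns. We claim that $N_{cc'} \leq |W^{-1}(y)|$. If $i = i'$, then $N_{cc'} = 0$. Otherwise, consider the map $r \mapsto r[i]$ from the $N_{cc'}$ rows that have a one in both columns into $W^{-1}(y)$. Suppose that two different such rows $r$ and $\tilde{r}$ satisfy $r[i] = \tilde{r}[i]$. Their blanks are then in different positions, so $r[i']$ and $\tilde{r}[i']$ differ by an interchange of $i$ and $i'$. But $W$ sends both words to $y'$, which contradicts Lemma \ref{words}. The map is therefore injective, and the claim follows.

Each row has $k$ ones, so $\sum_{c' \neq c} N_{cc'} = (k-1) N_{cc}$ for every column $c$. Hence
\[
  \sum_{c \neq c'} \frac{N_{cc'}^2}{N_{cc}} \leq (k-1) \sum_{(i,y) \in C} |W^{-1}(y)| \leq (k-1) k^{l+1}.
\]
By Lemma \ref{matrix}, $\| \chi_\Gamma \|_\cb \geq \sqrt{k} \big( 1 - \frac{k(k-1)}{2l} \big)$. Now let $l \to \infty$.
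\end{proof}

\begin{theorem} \label{cbthm}
For every locally compact group $G$,
\[
  \| \chi_\Gamma \|_\cb = \AM_{A_\cb(G)} = \AM_{A(G)}.
\]
In particular, $A_\cb(G)$ is amenable if and only if $G$ is almost abelian.
\end{theorem}
\begin{proof}
By (\ref{cbchain}), we may suppose that $\| \chi_\Gamma \|_\cb < \infty$. Then $G_\fc$ has finite index by Proposition \ref{fcindex}. In a finitely generated subgroup of $G_\fc$, the centre is the intersection of the centralizers of the generators, and so has finite index. All such subgroups are thus amenable. Hence $G_\fc$ is amenable as a discrete group, and so are $G_d$ and $G_d \times G_d$. Consequently, $\| \chi_\Gamma \|_\cb = \| \chi_\Gamma \|_{B(G_d \times G_d)}$, which equals $\AM_{A(G)}$ by Theorem \ref{main}. So equality holds throughout (\ref{cbchain}).
\end{proof}

\section{The values of $\AM_{A(G)}$}

Let $\V$ be the set of all finite values of $\AM_{A(G)}$, and let $\V_0$ be the set of values attained by finite groups. Choi showed that $\V_0$ is not closed (\cite{Cho2}). Our description of these sets is modelled on the theorems of Eberhard (\cite{Ebe}) and Browning (\cite{Bro}) about commuting probabilities.

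Let $H$ be a group whose centre $Z$ has finite index, so that a commutator $[x,y]$ depends only on $xZ$ and $yZ$. Let $p_g(H)$ be the proportion of tuples in $(H/Z)^{2g}$ that satisfy $[x_1,y_1] \cdots [x_g,y_g] = e$ in $H$.

\begin{lemma} \label{moments}
The number $J(H)$ is determined by $q = [H:Z]$ and $p_1(H), \ldots, p_q(H)$.
\end{lemma}
\begin{proof}
Let $F$ be a finite model of $H$. As $F$ maps onto $H/Z$ and $L \cap H' = \{e\}$, the number $p_g(H)$ is the proportion of solutions of the same equation in $F^{2g}$. By Frobenius' formula, there are $|F|^{2g-1} \sum_{\pi \in \hat{F}} \deg(\pi)^{2-2g}$ solutions. Moreover, $\deg(F) \leq q$ by (\ref{frob}) and Lemma \ref{model}(ii). Thus
\[
  p_g(H) = \sum_{d=1}^q \mu_d \, d^{-2g}, \qquad\text{where } \mu_d := \frac{d^2}{|F|} \, |\{ \pi \in \hat{F} : \deg(\pi) = d \}|.
\]
For $g = 1, \ldots, q$, this is a Vandermonde system. It determines the $\mu_d$, and hence $J(H) = \sum_d d \mu_d$.
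\end{proof}

\begin{proposition} \label{ultra}
Let $(G_i)$ be a sequence of locally compact groups such that $\AM_{A(G_i)}$ converges to some $v < \infty$. Then there is a discrete group $G$ with $\AM_{A(G)} = v$, and $\AM_{A(G_i)} \leq v$ holds for infinitely many $i$. If $G = G_\fc$, then $\AM_{A(G_i)} = v$ for infinitely many $i$.
\end{proposition}
\begin{proof}
By Corollary \ref{functorial}(i), we may take the $G_i$ to be discrete. Let $G$ be their ultraproduct along a free ultrafilter; ``almost all'' will refer to this ultrafilter. Each finite submatrix of $(\chi_\Gamma(gh))_{g,h \in G \times G}$ occurs in the corresponding matrix of $G_i$ for almost all $i$. By Theorem \ref{cbthm}, $\AM_{A(G)} \leq v$. In particular, $G$ is almost abelian.

Let $H := G_\fc$, with $m$ and $q$ as before. Then $H$ consists of the elements with at most $mq$ conjugates, so it is defined by a first order formula in the language of groups. Let $H_i \subset G_i$ be defined by the same formula. The following statements can be expressed by first order sentences: this subset is a normal subgroup of index $m$; its centre has index $q$ in it; and $p_1, \ldots, p_q$ take given values on it. By \L o\'s's theorem, they pass from $H$ to $H_i$ for almost all $i$. For those $i$, Theorem \ref{above}, Lemma \ref{moments}, and Theorem \ref{main} give
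\[
  \AM_{A(G_i)} \leq m J(H_i) = m J(H) = \AM_{A(G)} \leq v.
\]
Letting $i \to \infty$ shows that $\AM_{A(G)} = v$. If $m = 1$, then $H_i = G_i = (G_i)_\fc$ for these $i$, and the first inequality is an equality by Theorem \ref{main}.
\end{proof}

\begin{theorem} \label{values}
We have
\[
  \V = \overline{\V_0} = \bigcup_{m \geq 1} m \V_0 \subset \mathbb{Q}.
\]
The set of limit points of $\V$ is $\bigcup_{m \geq 2} m \V$, and $\V$ is well-ordered of type $\omega^\omega$.
\end{theorem}
\begin{proof}
By Proposition \ref{ultra}, $\V$ is closed and contains no strictly decreasing sequence. By (\ref{formula}), it is contained in $\bigcup_{m \geq 1} m \V_0$, which consists of rational numbers.

Let $m \geq 2$, and let $p \equiv 1 \pmod m$ be prime. The group $\mathbb{Z}/p \rtimes \mathbb{Z}/m$, with a faithful action, has $m$ representations of degree one and $(p-1)/m$ irreducible ones of degree $m$. Its constant is therefore $m - (m-1)/p$. There are infinitely many such primes, and $\V_0$ is closed under multiplication. So every element of $m\V_0$ is a limit point of $\V_0$, which proves the displayed equalities. It also shows that $\bigcup_{m \geq 2} m\V$ consists of limit points of $\V$.

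Conversely, let $v$ be the limit of a sequence in $\V \setminus \{v\}$. The group $G$ from Proposition \ref{ultra} then satisfies $G \neq G_\fc$. By (\ref{formula}), $v \in m \V$ for some $m \geq 2$.

Only finitely many of the sets $m\V$ meet a given bounded interval. By induction, the derived sets of $\V$ thus satisfy $\V^{(r+1)} = \bigcup_{m \geq 2} m \V^{(r)}$, so that $\min \V^{(r)} = 2^r$. As $\V$ is closed and well-ordered, it is homeomorphic to its order type, and $\min \V^{(r)}$ occupies the position $\omega^r$ for $r \geq 1$. The numbers $2^r$ are cofinal in $\V$, so the order type is $\omega^\omega$.
\end{proof}

\begin{remark}
Two theorems on finite groups from \cite{Cho2} now extend to all locally compact groups. First, $\V_0 \cap [1,2] = \{ 2 - \frac{1}{n} : n \in \mathbb{N} \}$, so the only further value in $\V \cap [1,2]$ is $2$. Second, a finite group $F$ with $\AM_{A(F)} < \frac{61}{15}$ is solvable. If $\AM_{A(G)} < \frac{61}{15}$, then (\ref{formula}) shows that $[G:G_\fc] \leq 4$ and that a finite model of $G_\fc$ is solvable. Hence $G$ is solvable.
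\end{remark}

\renewcommand{\baselinestretch}{1.0}
\begin{thebibliography}{Run2}\small

\bibitem[BHT]{BHT} I.\ Balla, L.\ Hambardzumyan, and I.\ Tomon, Factorization norm and an inverse theorem for MaxCut. Preprint (2025).

\bibitem[BF]{BF} M.\ Bo\.zejko and G.\ Fendler, Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group. \emph{Boll.\ Un.\ Mat.\ Ital.\ A} (6) \textbf{3} (1984), 297--302.

\bibitem[Bro]{Bro} T.\ Browning, Limit points of commuting probabilities of finite groups. arXiv:2201.09402.

\bibitem[Cho1]{Cho1} Y.\ Choi, An explicit minorant for the amenability constant of the Fourier algebra. \emph{Int.\ Math.\ Res.\ Not.} (2023); arXiv:2012.14413.

\bibitem[Cho2]{Cho2} Y.\ Choi, Small values and forbidden values for the Fourier anti-diagonal constant of a finite group. arXiv:2402.13998.

\bibitem[CG]{CG} Y.\ Choi and M.\ Ghandehari, On amenability constants of Fourier algebras: new bounds and new examples. arXiv:2507.05243.

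\bibitem[dCH]{dCH} J.\ De Canni\`ere and U.\ Haagerup, Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups. \emph{Amer.\ J.\ Math.} \textbf{107} (1985), 455--500.

\bibitem[Ebe]{Ebe} S.\ Eberhard, Commuting probabilities of finite groups. \emph{Bull.\ London Math.\ Soc.} \textbf{47} (2015), 796--808.

\bibitem[Eym]{Eym} P.\ Eymard, L'alg\`ebre de Fourier d'un groupe localement compact. \emph{Bull.\ Soc.\ Math.\ France} \textbf{92} (1964), 181--236.

\bibitem[For]{For} B.\ E.\ Forrest, Amenability, weak amenability and bounded approximate identities in multipliers of the Fourier algebra. \emph{Studia Math.} \textbf{273} (2023), 139--159.

\bibitem[FR1]{FR1} B.\ E.\ Forrest and V.\ Runde, Amenability and weak amenability of the Fourier algebra. \emph{Math.\ Z.} \textbf{250} (2005), 731--744.

\bibitem[FR2]{FR2} B.\ E.\ Forrest and V.\ Runde, Norm one idempotent cb-multipliers with applications to the Fourier algebra in the cb-multiplier norm. \emph{Canad.\ Math.\ Bull.} \textbf{54} (2011), 654--662.

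\bibitem[Hal]{Hal} P.\ Hall, The classification of prime-power groups. \emph{J.\ Reine Angew.\ Math.} \textbf{182} (1940), 130--141.

\bibitem[Joh]{Joh} B.\ E.\ Johnson, Non-amenability of the Fourier algebra of a compact group. \emph{J.\ London Math.\ Soc.} (2) \textbf{50} (1994), 361--374.

\bibitem[Kan]{Kan} E.\ Kaniuth, Der Typ der regul\"aren Darstellung diskreter Gruppen. \emph{Math.\ Ann.} \textbf{182} (1969), 334--339.

\bibitem[Lep]{Lep} H.\ Leptin, Sur l'alg\`ebre de Fourier d'un groupe localement compact. \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A} \textbf{266} (1968), 1180--1182.

\bibitem[Los]{Los} V.\ Losert, On tensor products of Fourier algebras. \emph{Arch.\ Math.} \textbf{43} (1984), 370--372.

\bibitem[Moo]{Moo} C.\ C.\ Moore, Groups with finite dimensional irreducible representations. \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{166} (1972), 401--410.

\bibitem[Neu]{Neu} B.\ H.\ Neumann, Groups covered by permutable subsets. \emph{J.\ London Math.\ Soc.} \textbf{29} (1954), 236--248.

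\bibitem[Rua]{Rua} Z.-J.\ Ruan, The operator amenability of $A(G)$. \emph{Amer.\ J.\ Math.} \textbf{117} (1995), 1449--1474.

\bibitem[Run1]{Run1} V.\ Runde, The amenability constant of the Fourier algebra. \emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{134} (2006), 1473--1481; arXiv:math/0409454.

\bibitem[Run2]{Run2} V.\ Runde, (Non-)amenability of the Fourier algebra in the cb-multiplier norm. arXiv:1904.03252.

\bibitem[TT]{TT} M.\ Takesaki and N.\ Tatsuuma, Duality and subgroups, II. \emph{J.\ Funct.\ Anal.} \textbf{11} (1972), 184--190.

\end{thebibliography}
\end{document}
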